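\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\itshape #2}\medskip}

\begin{document}

\title{A finite spin foam Feynman propagator with spacelike and timelike tetrahedra, and its exact Wick rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the proper time construction of causal spin foam amplitudes to Lorentzian simplices whose tetrahedra and triangles may be spacelike or timelike. A single evolution kernel, integrated over all proper times, gives the Barrett-Crane kernels for both kinds of normals and both series of representations. Positive proper times give the exponential of the complex Regge action, including its light-cone terms. We prove that all these vertex amplitudes converge absolutely, which settles a question left open by Perez and Rovelli; the causal vertex is finite in every dimension $n\geq4$. We also prove an exact Wick rotation: the four-dimensional Lorentzian causal vertex, summed over the causal types in which one marked tetrahedron is spacelike, equals the Riemannian one. Finally, we show that the causal state sum needs no large-area cutoff on any simplicial triangulation with regular light cones.
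\end{abstract}
\maketitle

\section{Introduction}
A spin foam model defines the gravitational path integral as a sum over labellings of a 2-complex by representations of the Lorentz group, with local weights:
\[
Z=\sum_{\rm labels}\ \prod_f\A_f\prod_e\A_e\prod_v\A_v .
\]
In four dimensions the faces $f$, edges $e$ and vertices $v$ are dual to triangles, tetrahedra and 4-simplices. The Barrett-Crane vertex \cite{BC} is an integral of ten two-point functions over the five normals to the tetrahedra. Oriti \cite{Oriti} identified these as Hadamard functions and wrote them as integrals over a proper time. Following Teitelboim \cite{Teitelboim}, he obtained causal amplitudes by keeping only positive proper times. For timelike normals this gives the kernel $e^{i\rho\eta}/\sinh\eta$ of Livine and Oriti \cite{LO}. We address three questions raised by this construction: 1) does it extend to simplices of mixed causal type, so that the amplitudes record light cones as well as orientations? 2) do the resulting integrals exist? 3) how are the Lorentzian amplitudes related to the Riemannian ones?

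On the first question, causal versions of the EPRL vertex are now available \cite{Engle,BMD,BCG,Beltran}, but they use spacelike tetrahedra only. Timelike tetrahedra were introduced into the Barrett-Crane model by Perez and Rovelli \cite{PR}, and mixed vertices by Jercher, Oriti and Pithis \cite{JOP}, whose model is orientation independent. An analogue of the proper time formula on de Sitter space is announced in \cite{Oriti} without being written down. On the second, finiteness is known when all tetrahedra are spacelike, for the usual vertices \cite{BB,Kaminski} and for the Livine-Oriti vertex \cite{Christensen}. Han, Kami\'nski and Liu \cite{HKL} proved it for timelike tetrahedra in the extended EPRL model, provided all triangles are spacelike. The convergence of the vertex of \cite{PR} was left open there, and we know of no finiteness proof for a Lorentzian 4-simplex amplitude with timelike triangles. On the third, Wick rotations have been proposed for the causal Barrett-Crane model \cite{Pfeiffer} and, through a continuation in the Immirzi parameter, for the EPRL model \cite{DGN}. Neither involves a sum over causal types, which is what produces an exact identity below.

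We answer the three questions for models of Barrett-Crane type. Null normals form a set of measure zero in our integrals, and the separate lightlike sector of \cite{JOP} is not considered.

\section{Causality as light-cone structure}
The causal data of a simplex are encoded in its complex dihedral angles. These are due to Sorkin \cite{Sorkin}, and their description by analytic continuation to \cite{Jia,ADP}. We derive the form we need in dimension $n$, keeping the four-dimensional names for the subsimplices.

For $z\in\Omega=\C\setminus(-\infty,0]$ and independent $x,y\in\R^n$, let
\begin{align*}
g_z(x,y)&=z\,x^0y^0+\vec x\cdot\vec y,\\
Q(x,y)&=g_z(x,x)g_z(y,y)-g_z(x,y)^2 .
\end{align*}
Lagrange's identity gives
\begin{equation}
Q=zE+B,\quad E=|x^0\vec y-y^0\vec x|^2,\quad B=|\vec x\wedge\vec y|^2 .\label{EB}
\end{equation}
Thus $Q\in\Omega$, and likewise $g_z(u,u)\in\Omega$ for every real $u\neq0$. We set $|x|=\sqrt{g_z(x,x)}$ and $\Delta=\sqrt Q$. All roots, powers and logarithms are principal.

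The quadratic polynomial $t\mapsto g_z(x-ty,x-ty)$ has no real zero. By continuity from $z=1$, it has one root $t_+$ in the upper half plane and one root $t_-$ in the lower. Define
\begin{equation}
\theta=\frac{\log t_+-\log t_-}{2i},\qquad 0<{\rm Re}\,\theta<\pi .\label{theta}
\end{equation}
For $z>0$ this is the angle between $x$ and $y$, and
\begin{equation}
\begin{gathered}
\log t_\pm=\log|x|-\log|y|\pm i\theta,\\
|x||y|\cos\theta=g_z(x,y),\qquad |x||y|\sin\theta=\Delta .
\end{gathered}\label{trig}
\end{equation}
These identities hold on all of $\Omega$ by analyticity.

Minkowski space, with product $x\cdot y$, is the boundary value $z=-1+i0$. There $|x|=i$ for a unit timelike (t) vector and $|x|=1$ for a unit spacelike (s) one, while $\Delta=i|Q|^{1/2}$ if $Q<0$. For unit vectors, (\ref{trig}) gives
\begin{equation}
\begin{array}{c|c|c}
\text{normals}&x\cdot y&\theta\\ \hline
{\rm t,t}&-\cosh\eta&-i\eta\\
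{\rm t,t}&\cosh\eta&\pi+i\eta\\
{\rm t,s}&\sinh\eta&\pi/2+i\eta\\
{\rm s,s}&\cosh\eta&i\eta\\
{\rm s,s}&-\cosh\eta&\pi-i\eta\\
{\rm s,s}&\cos\psi&\psi
\end{array}\label{table}
\end{equation}
Here $0<\psi<\pi$ and $\eta>0$, except in the third line, where $\eta\in\R$.

In the first five lines $Q<0$, and the triangle orthogonal to $x$ and $y$ is spacelike. We then write $\theta=\pi m/2-i\psi$ with $\psi$ real. The integer $m\in\{0,1,2\}$ counts the light rays between $x$ and $y$, so the wedge $\{u:x\cdot u\leq0,\ y\cdot u\leq0\}$ in their plane contains $2-m$ light rays. In the last line $Q>0$ and the triangle is timelike. In all six cases, at fixed norms,
\begin{equation}
d(x\cdot y)=-|Q|^{1/2}\,d\psi .\label{dpsi}
\end{equation}

A vertex carries $n+1$ normals $x_0,\dots,x_n$. Its \emph{causal type} $\tau$ lists the character of each normal and the line of (\ref{table}) occupied by each pair. When all normals are timelike, $\tau$ reduces to the relative edge orientations of \cite{Oriti}.

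Let $M$ be the space of normals modulo positive rescalings and the isometry group $O(g)$. We discard the null set on which some normal is lightlike, some $Q_{ab}=Q(x_a,x_b)$ vanishes, or $n$ of the normals are dependent. The part of $M$ of type $\tau$ is denoted $M_\tau$. Each normal occurs in $n$ pairs, so the measure
\begin{equation}
\prod_a d^nx_a\prod_{a<b}|Q_{ab}|^{-1/2}\label{premeasure}
\end{equation}
is invariant under all these transformations. Dividing by their Haar measures defines a measure $\mu$ on $M$. We remove the whole Lorentz group because fixing one spacelike normal would leave a stabiliser of infinite volume. If one normal is timelike, this is the usual prescription of dropping its integral, up to a constant.

To compute $\mu$, let $X$ be the matrix with columns $x_0,\dots,x_{n-1}$ and let $h=X^TgX$. The invariant measures on $GL(n)$ and on $O(g)\backslash GL(n)$ are $|\det X|^{-n}dX$ and $|\det h|^{-(n+1)/2}dh$. We may therefore normalise the Haar measure $d\Lambda$ of $O(g)$, in every signature, by
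\begin{equation}
dX=|\det h|^{-1/2}\,dh\,d\Lambda .\label{dX}
\end{equation}
Let $G$ be the Gram matrix of all the normals and $u_b=x_n\cdot x_b$ for $b<n$. Then $d^nx_n=|\det h|^{-1/2}d^nu$ and $\det G=(G_{nn}-u^Th^{-1}u)\det h$. Hence $\prod_ad^nx_a=\delta(\det G)\,dG\,d\Lambda$. Passing to unit normals and using (\ref{dpsi}), we obtain
\begin{equation}
d\mu\propto\delta(\det G)\prod_{a<b}d\psi_{ab}.\label{first}
\end{equation}
The constraint is that of first order Regge calculus \cite{Barrett}. The Riemannian case of (\ref{first}) was found in \cite{FL}.

\section{One proper time kernel for all causal types}
Let $n=4$. The evolution kernel on a hyperboloid cannot connect a timelike normal to a spacelike one. We therefore start from the kernel of $e^{iT\Box}$ on Minkowski space,
\[
K(Y,T)=\frac{-i\,{\rm sgn}\,T}{(4\pi T)^2}\,e^{iY\cdot Y/4T},
\]
and select a representation by a Mellin transform in the length of one normal. Such reductions of flat propagators are familiar in field theory \cite{dBS}. For a range $C$ of proper times, define
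\begin{equation}
\G^C_\zeta(x,y)=4\pi\!\int_C\!dT\!\int_\R\!dt\,(t+i0)^{i\zeta}K(x-ty,T).\label{master}
\end{equation}
Here $Y\cdot Y$ is replaced by $Y\cdot Y+i\epsilon\,{\rm sgn}(T)\|Y\|^2$, with $\|\cdot\|$ the Euclidean norm, and $\epsilon\downarrow0$. For $\epsilon>0$ and $|{\rm Im}\,\zeta|<1$ the double integral converges absolutely. Other $\zeta$ are reached by continuation.

We compare (\ref{master}) with the kernels of \cite{BC,PR,JOP}. For the continuous series, and unit normals of either character, they are
\begin{equation}
D_\rho(x,y)=\int_{S^2}d\omega\,|x\cdot\xi|^{-1+i\rho}\,|y\cdot\xi|^{-1-i\rho},\label{D}
\end{equation}
where $\xi=(1,\omega)$, $d\omega$ has total mass one, $\rho\neq0$ is real, and the powers are distributions. The kernels of the discrete series are supported on timelike triangles and are proportional to $\cos(2k\theta)/\sin\theta$, $k=1,2,\dots$. (In \cite{PR,JOP} they are written with a phase whose real part is this cosine. Our bounds hold for either form.)

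\result{1}{Positive proper times give
\begin{equation}
\G^{(0,\infty)}_\zeta=\Big(\frac{|x|}{|y|}\Big)^{i\zeta}\W_\zeta,\qquad \W_\zeta(x,y)=\frac{e^{-\zeta\theta}}{\Delta}.\label{W}
\end{equation}
The orientation independent combination $H_\zeta(x,y)=\G^\R_\zeta(x,y)+\G^\R_\zeta(x,-y)$ gives both series:
\begin{equation}
H_\rho=2\rho\,(1-e^{-\pi\rho})\,D_\rho,\label{HD}
\end{equation}
and $H_{2ik}$ equals $4\cos(2k\theta)/\sin\theta$ on timelike triangles and vanishes on spacelike ones.}

For $T>0$ the regulated metric is $(1+i\epsilon)g_z$ with $z=(-1+i\epsilon)/(1+i\epsilon)$, which tends to $-1+i0$. After the $T$ integration, and up to the factor $(1+i\epsilon)^{-1}$, (\ref{master}) becomes
\[
\frac1\pi\int_\R\frac{(t+i0)^{i\zeta}\,dt}{g_z(y,y)(t-t_+)(t-t_-)}=\frac{t_+^{\,i\zeta}}{\Delta}.
\]
We closed the contour in the upper half plane and used $g_z(y,y)(t_+-t_-)=2i\Delta$. With (\ref{trig}) this proves (\ref{W}).

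Negative proper times give the same expression with $|x|,|y|,\theta,\Delta$ conjugated. Inserting (\ref{table}), we find on spacelike triangles
\begin{equation}
\frac{H_\zeta}{2(1-e^{-\pi\zeta})}=
\begin{cases}
\sin(\zeta\eta)/\sinh\eta&({\rm t,t}),\\
\pm i\cos(\zeta\eta)/\cosh\eta&({\rm t,s}),({\rm s,t}),\\
-\sin(\zeta\eta)/\sinh\eta&({\rm s,s}),
\end{cases}\label{Hs}
\end{equation}
and on timelike triangles
\begin{equation}
H_\zeta=2\big(e^{-\zeta\theta}+e^{-\zeta(\pi-\theta)}\big)/\sin\theta .\label{Ht}
\end{equation}
Setting $\zeta=2ik$ gives the statement on the discrete series.

To prove (\ref{HD}), note that the two signs of $T$ add up to a principal value:
\begin{equation}
H_\rho=\frac{2(1+e^{-\pi\rho})}{\pi}J,\quad J={\rm PV}\!\int_\R\frac{|t|^{i\rho}\,dt}{(x-ty)^2}.\label{J}
\end{equation}
We evaluate $J$ with plane waves in the tube, as in \cite{BM}. If $Y$ has timelike imaginary part, then $\int d\omega\,(Y\cdot\xi)^{-2}=-1/Y^2$. Take $Y=x-ty-i\epsilon(1+t)e_0$ with $t>0$ and $e_0=(1,\vec0)$. Euler's beta integral gives
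\begin{multline*}
\int_0^\infty\frac{t^{i\rho}dt}{Y^2}=-\frac{\pi\rho}{\sinh\pi\rho}\int d\omega\,(x\cdot\xi+i\epsilon)^{-1+i\rho}\\
\times(-y\cdot\xi+i\epsilon)^{-1-i\rho}.
\end{multline*}
Both sides have limits as $\epsilon\downarrow0$. Indeed, since $x,y$ are not null and $Q\neq0$, the real zeros of $(x-ty)^2$ are simple and non-zero, and the zero sets of $x\cdot\xi$ and $y\cdot\xi$ on $S^2$ are regular and transverse.

Now sum over the four choices $(\pm x,\pm y)$. On the left the delta function terms are odd under $(x,y)\to(-x,-y)$ and cancel, leaving $2J$. On the right we use $(u+i0)^\lambda+(-u+i0)^\lambda=(1+e^{i\pi\lambda})|u|^\lambda$. The outcome is $J=\pi\rho\tanh(\pi\rho/2)D_\rho$, and (\ref{HD}) follows.

For unit normals the prefactor in (\ref{W}) depends only on the characters of the two tetrahedra, and its product around a closed face is one. We drop it and define the causal vertex of type $\tau$ by integrating $\prod_{a<b}\W_{\zeta_{ab}}(x_a,x_b)$ over $M_\tau$:
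\begin{equation}
\A^\tau(\zeta)=(-i)^{s(\tau)}\int_{M_\tau}d\mu\;e^{-\sum_f\zeta_f\theta_f}.\label{vertex}
\end{equation}
Here $f$ runs over the pairs $a<b$, and $s(\tau)$ is the number of spacelike triangles. If all normals are timelike, this is the vertex of \cite{Oriti,LO}, up to normalisation and a factor $e^{-\pi\zeta_f}$ for each pair of normals in opposite cones. The Riemannian causal vertex $\A^E(\zeta)$ is the same integral for $z=1$, without the power of $-i$. We use (\ref{vertex}) as the definition in every dimension. For $n>4$ it differs from the vertex of \cite{Oriti}.

\section{Finiteness of the vertex amplitudes}
The kernels have singularities $|Q|^{-1/2}$ wherever a triangle becomes null. Christensen's proof \cite{Christensen} needs the power $5/2$ of a kernel to be integrable, and this fails at such points. We keep his idea of averaging over subgraphs, but apply it in a gauge in which the domain is relatively compact.

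Write $x_n=-\sum_{b<n}v_bx_b$. By (\ref{dX}), $\prod_ad^nx_a=dh\,d^nv\,d\Lambda$. The vectors $v_0x_0,\dots,v_{n-1}x_{n-1},x_n$ sum to zero, so their Gram matrix $L$ lies in the vector space $\mathcal L$ of symmetric $(n+1)\times(n+1)$ matrices with vanishing row sums. For any index $m$, the entries $L_{ab}$ with $a\leq b$ and $a,b\neq m$ are linear coordinates on $\mathcal L$.

From $L_{bc}=v_bv_ch_{bc}$ we get $dh=\prod_b|v_b|^{-n-1}dL$. Hence (\ref{premeasure}) equals
\begin{equation}
d\Lambda\ \prod_{b<n}\frac{dv_b}{|v_b|}\ \frac{dL}{\prod_{a<b}|Q_{ab}(L)|^{1/2}},\label{closure}
\end{equation}
where $Q_{ab}(L)=L_{aa}L_{bb}-L_{ab}^2$. The first two factors are Haar measures, and the remaining rescaling acts on $L$ by dilation. Thus $M$ consists of $2^n$ copies, labelled by the signs of the $v_b$, of an open subset of the unit sphere $\mathbb S\subset\mathcal L$. On each copy $\mu$ has density proportional to $\prod|Q_{ab}|^{-1/2}$. The signature and the causal type only select subsets of $\mathbb S$, so one estimate covers them all.

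\result{2}{For every $n\geq4$ there is $p>1$ such that
\begin{equation}
\int_{\mathbb S}dL\ \prod_{a<b}|Q_{ab}(L)|^{-p/2}<\infty .\label{Lp}
\end{equation}
In particular $\mu$ is finite in every signature, and the following integrals converge absolutely:

(a) $\A^\tau(\zeta)$, for every $\tau$, whenever $\zeta_f$ is real on the spacelike triangles;

(b) $\A^E(\zeta)$, which is an entire function;

(c) for $n=4$, the Barrett-Crane vertex with any mixture of timelike and spacelike normals, and with any labels $\rho\neq0$ or $k$ from the two series.}

Statements (a) and (b) follow from (\ref{Lp}) because the exponential in (\ref{vertex}) is bounded, locally uniformly in $\zeta$. Statement (c) follows because, by (\ref{HD})--(\ref{Ht}), each kernel is bounded by a constant times $|Q|^{-1/2}$.

By homogeneity and compactness, (\ref{Lp}) holds if the integrand is integrable near each $L^*\neq0$ in $\mathcal L$. Such a matrix has a non-zero off-diagonal entry, say $L^*_{01}$. For small $\delta>0$ choose weights
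\begin{align*}
c_0=c_1&=\frac1{n+1}+(n-1)\delta,\\
c_m&=\frac1{n+1}-2\delta\qquad(m\geq2),
\end{align*}
which sum to one, and put
\[
s_{ab}=\frac{p}{2(1-c_a-c_b)},\qquad P_m=\prod_{\substack{a<b\\ a,b\neq m}}|Q_{ab}|^{-s_{ab}} .
\]
The weighted inequality of arithmetic and geometric means gives
\[
\prod_{a<b}|Q_{ab}|^{-p/2}=\prod_mP_m^{\,c_m}\leq\sum_mc_mP_m .
\]
It is therefore enough to integrate each $P_m$.

At $p=1$, $\delta=0$, all the exponents equal
\[
s_0=\frac12+\frac1{n-1}.
\]
Since $n\geq4$, they stay in $(\frac12,1)$ for nearby $p$ and $\delta$. For $s$ in this interval and real $u\neq0$, rescaling $w$ by $|u|^{1/2}$ shows that
\begin{equation}
\int_\R|u-w^2|^{-s}\,dw\leq C_s\,|u|^{1/2-s}.\label{onedim}
\end{equation}

Use the coordinates $L_{ab}$ with $a,b\neq m$, in a small box around $L^*$. Factors with $Q_{ab}(L^*)\neq0$ are bounded there and can be dropped. Each remaining factor contains its own off-diagonal coordinate $L_{ab}$, which we integrate using (\ref{onedim}). We are left with
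\[
\int\prod_{a\neq m}\frac{dL_{aa}}{|L_{aa}|^{e_a}},\qquad
e_a=\!\!\sum_{\substack{b\neq a,m\\ Q_{ab}(L^*)=0}}\!\!\Big(s_{ab}-\frac12\Big).
\]
This is finite provided $e_a<1$ whenever $L^*_{aa}=0$. There are two cases.

Suppose $a\in\{0,1\}$ and $L^*_{aa}=0$. Row $a$ of $L^*$ is non-zero and sums to zero, so it has at least two non-zero off-diagonal entries. One of them, $L^*_{ab}$, has $b\neq m$, and then $Q_{ab}(L^*)=-(L^*_{ab})^2\neq0$. Thus $e_a$ has at most $n-2$ terms. It is at most $(n-2)/(n-1)$ at $p=1$, $\delta=0$, and stays below one nearby.

Suppose $a\geq2$. Then $e_a$ is at most the sum over all $n-1$ indices $b\neq a,m$. This sum equals one at $p=1$, $\delta=0$. Writing $c'=dc/d\delta$, its derivative in $\delta$ at that point is
\begin{align*}
2s_0^2\sum_{b\neq a,m}(c_a'+c_b')&=2s_0^2\big[(n-2)c'_a-c'_m\big]\\
&\leq-4s_0^2(n-3)<0 .
\end{align*}
So $e_a<1$ for $p=1$ and small $\delta>0$.

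Fix such a $\delta$. The finitely many inequalities used are strict and do not depend on $L^*$, so they persist for some $p>1$. This proves (\ref{Lp}).

The condition $n\geq4$ cannot be relaxed. The matrices of rank one form a submanifold of $\mathcal L$ of codimension $n(n-1)/2$, on which all the $n(n+1)/2$ polynomials $Q_{ab}$ vanish. Hence (\ref{Lp}) requires $p<2(n-1)/(n+1)$, which excludes $p\geq1$ for $n=3$.

A similar count explains our choice of kernel for $n>4$. The Green function on $H^{n-1}$ or $S^{n-1}$ used in \cite{Oriti} grows as $r^{3-n}$ at small distance $r$. The region where all normals lie within $r$ of a fixed one has volume of order $r^{n(n-1)}$, and on it the modulus of the integrand is at least of order $r^{-(n-3)n(n+1)/2}$. That vertex is therefore not absolutely convergent for any $n\geq5$.

\section{Wick rotation as a sum over causal types}
A single Lorentzian causal type cannot be expected to match the Riemannian vertex, since its normals cover only part of the sphere of directions. A sum over types does match it.

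\result{3}{For $n\geq4$ and all real $\zeta_f$,
\begin{equation}
\sum_{\tau:\ x_0\ {\rm timelike}}\A^\tau(\zeta)=(-1)^n\A^E(\zeta).\label{wick}
\end{equation}
For even $n$, the sum over the types with $x_0$ spacelike equals $-\A^E(\zeta)$.}

For almost every configuration, the Gram-Schmidt process gives a unique orthonormal frame in which $X$ is upper triangular with positive diagonal. In Lorentzian signature exactly one frame vector is timelike. Let $M^{(k)}$, $0\leq k<n$, be the part of $M$ where it occupies position $k$. Then $M^{(0)}$ is the set on which $x_0$ is timelike.

On triangular matrices the map $X\mapsto h$ has Jacobian $2^n\prod_b(x_b^b)^{n-b}$ in absolute value, whatever the signs in the metric. We insert this in (\ref{dX}) and fix the rescalings by $x_b^b=1$ for $b<n$ and $\|x_n\|=1$. On each $M^{(k)}$, and also in Riemannian signature, the result is $d\mu=d\nu\prod|Q_{ab}|^{-1/2}$ with the same measure
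\[
d\nu=2^n\,d\sigma(x_n)\prod_{j<b<n}dx_b^j ,
\]
where $d\sigma$ is the area element of the unit sphere. Now place $z$ in the $k$-th diagonal entry of the metric and set
\[
I_k(z)=\int d\nu\prod_{a<b}\W_{\zeta_{ab}}(x_a,x_b),\qquad I_k(1)=\A^E(\zeta).
\]

First, $I_k$ is holomorphic on $\Omega$. By (\ref{theta}), $|e^{-\zeta\theta}|\leq e^{\pi|\zeta|}$ for real $\zeta$. By (\ref{EB}), $|Q|\geq c\,(E+B)$ with $c>0$ on each compact subset of $\Omega$. The integrand is thus dominated by the Riemannian density, which is integrable by Result 2.

Second, we compute $I_k$ for $z>0$. Multiplying all $k$-th components by $\sqrt z$ turns the metric into the Euclidean one. We then divide $x_k$ by $\sqrt z$ to restore $x_k^k=1$. This produces four factors: $z^{-n/2}$ from the $n$ kernels containing $x_k$; $z^{k/2}$ from the $k$ free components of $x_k$; $z^{-(n-1-k)/2}$ from the components $x_b^k$ with $k<b<n$; and $z^{-1/2}$ from $x_n$. The last arises because the spherical integral of a function of degree $-n$ transforms with the inverse determinant. Hence
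\[
I_k(z)=z^{k-n}\A^E(\zeta)
\]
for $z>0$, and by analyticity on all of $\Omega$.

Third, let $z=e^{i\varphi}$ with $\varphi\uparrow\pi$. By (\ref{EB}),
\[
|Q|=|e^{i\varphi}E+B|\geq|B-E| ,
\]
and the right side is the Lorentzian $|Q|$. Along the whole arc the integrand is dominated by the Lorentzian density, which is again integrable by Result 2. We may take the limit under the integral, and the Lorentzian integral over $M^{(k)}$ equals $(-1)^{n-k}\A^E(\zeta)$. The case $k=0$ is (\ref{wick}), and the sum over $k\geq1$ gives the second statement.

The left side of (\ref{wick}) therefore extends to an entire function of the labels. For $n=4$, its values at $\zeta_f=-i\varepsilon_f(2j_f+1)$, $\varepsilon_f=\pm1$, are the oriented Riemannian amplitudes, with kernels $e^{\pm i(2j+1)\theta}/\sin\theta$. Summing these with weights $\prod_f(\varepsilon_f/2i)$ gives $\int d\mu\prod_f\sin\big((2j_f+1)\theta_f\big)$, which is the Riemannian $10j$ symbol up to normalisation. The $10j$ symbol is thus determined exactly by Lorentzian causal amplitudes.

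\section{The Regge action and the causal state sum}
Let $n=4$. We now match the labels to the causal type:
\[
\zeta_f=\kappa r_f\ \ (\text{spacelike}),\qquad \zeta_f=-i\kappa r_f\ \ (\text{timelike}).
\]
The area $r_f$ is a positive real number for a spacelike triangle and a positive even integer for a timelike one, and $\kappa=\pm1$ is a global sign. The exponential in (\ref{vertex}) becomes
\begin{equation}
e^{-\sum_f\zeta_f\theta_f}=e^{-\frac\pi2\kappa\sum'_fm_fr_f}\ e^{i\kappa S},\quad S=\sum_fr_f\psi_f,\label{split}
\end{equation}
where $\sum'$ runs over spacelike triangles. The first factor is constant on $M_\tau$. By outward normals we shall mean the metric duals of the outward conormals.

\result{4}{The stationary points of $S$ on $M_\tau$ correspond one to one to the flat 4-simplices with areas $r_f$ whose outward normals have type $\tau$. Let $\chi$ be smooth and compactly supported in $M_\tau$. Suppose its support contains exactly one such simplex, with angles $\theta^*$, and that the Jacobian of the areas with respect to the squared edge lengths does not vanish there. Then, as $\lambda\to\infty$,
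\[
\int d\mu\,\chi\,e^{-\lambda\sum\zeta_f\theta_f}=\frac{e^{-\lambda\sum\zeta_f\theta^*_f}}{\lambda^{9/2}}\big[c\,\chi(\theta^*)+O(\lambda^{-1})\big]
\]
with $c\neq0$. If the support contains none, $\int d\mu\,\chi\,e^{i\kappa\lambda S}$ decays faster than any power of $\lambda$.}

The argument extends that of \cite{BS,FL}. The $\psi_f$ embed $M_\tau$ in $\R^{10}$ as an open part of the hypersurface $\det G=0$. Let $\sum_aV_ax_a=0$, so that all $V_a\neq0$. The cofactors of $G$ are proportional to $V_aV_b$. By (\ref{dpsi}), the conormal to the hypersurface is $\sum V_aV_b|Q_{ab}|^{1/2}d\psi_{ab}$. Thus $S$ is stationary exactly when
\[
r_{ab}=\ell\,V_aV_b\,|Q_{ab}|^{1/2}
\]
for some real $\ell$. Since all $r_{ab}>0$, the products $V_aV_b$ have a common sign, and so the $V_a$ do too. The $x_a$ are then the outward normals of a simplex, unique up to translation and scale. Its barycentric coordinates have gradients proportional to $V_ax_a$, so its areas are proportional to $V_aV_b|Q_{ab}|^{1/2}$. Fixing the scale gives the correspondence.

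The Hessian of a linear function on a hypersurface is non-degenerate exactly when the Gauss map has invertible differential. Here the Gauss map sends the shape of a simplex to the ratios of its areas, so by homogeneity this is the stated Jacobian condition. Stationary phase in nine variables completes the proof.

Each simplex thus contributes a single exponential, that of its complex Regge action. The function $\chi$ plays the role of a boundary state peaked on the angles. Without it, degenerate configurations also contribute, as they do in the usual model \cite{BCE,BS,FL}, and we do not claim that they are subleading.

Consider now a simplicial triangulation of a closed 4-manifold, so that each triangle lies in $d_f\geq3$ four-simplices. A \emph{light-cone structure} is a choice of types $\tau_v$ that agree on the characters of shared tetrahedra and triangles. For each such structure define
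\begin{equation}
Z=\sum_{\{r_f\}}\prod_fw_f(r_f)\,e^{\pi(d_f-2)\zeta_f}\prod_e\A_e\prod_v\A^{\tau_v}(\zeta),\label{Z}
\end{equation}
where the sum is an integral for spacelike triangles. The exponential face factor is just a sign when $\zeta_f\in i\mathbb Z$. We include it because it completes the angles to deficit angles. The total exponent is then exactly the complex Regge action in first order form,
\[
-\sum_f\zeta_f\Big[2\pi-\sum_{v\in f}(\pi-\theta_{f,v})\Big].
\]

Let $N_f=\sum_{v\in f}(2-m_{f,v})$ be the number of light rays around a spacelike triangle. By (\ref{split}), that triangle contributes the real factor
\begin{equation}
\exp\Big[\frac\pi2\,\kappa\,r_f\,(N_f-4)\Big].\label{LS}
\end{equation}
Regular light cones, $N_f=4$, carry pure phases. For $\kappa=-1$, trousers ($N_f>4$) are suppressed and yarmulkes ($N_f<4$) are enhanced, as argued by Louko and Sorkin \cite{LS}. For $\kappa=1$ the roles are exchanged.

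\result{5}{Suppose that $\kappa(N_f-4)\leq0$ on all spacelike triangles, that the edge amplitudes are bounded, and that $|w_f(r)|\leq C/(1+r)$. Then (\ref{Z}) converges absolutely. So does its sum over all such light-cone structures on the triangulation.}

The standard weight consists of the Plancherel factor $r^2$ and a normalisation $1/r$ for each kernel, so $w_f=r^{2-d_f}$. It satisfies the hypothesis once the continuous areas are restricted to lie above any positive gap. The gap is needed only because of the pole of the normalisation at $r=0$, which is already present in \cite{Oriti,LO}. For $d_f=3$ this weight is not summable at large $r$, so boundedness of the vertex is not enough.

Since (\ref{LS}) is at most one, it suffices to sum $\prod_f(1+r_f)^{-1}\prod_v|\Phi_v|$, where $\Phi_v=\int_{M_{\tau_v}}d\mu\,e^{i\kappa S}$. The $\Phi_v$ are bounded by Result 2. To obtain decay, we first show that for every interval $I$
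\begin{equation}
\mu\big(M_\tau\cap\{\psi_{ab}\in I\}\big)\leq C|I|^\beta,\qquad\beta=1-1/p.\label{holder}
\end{equation}
By homogeneity we may work in the shell $1\leq\|L\|\leq2$, with coordinates that include $L_{aa},L_{bb},L_{ab}$. Fix all of them except $L_{ab}$. Within one line of (\ref{table}), $\psi_{ab}$ is monotonic in $L_{ab}$, and $|dL_{ab}/d\psi_{ab}|=|Q_{ab}|^{1/2}$ is bounded. The set in (\ref{holder}) therefore has Lebesgue measure at most $C|I|$. H\"older's inequality and (\ref{Lp}) give (\ref{holder}).

Let $\langle\cdot\rangle_R$ be the average over $R\leq1+r_f<2R$ for one face $f$ of $v$, with the other labels fixed. Then
\[
\big\langle|\Phi_v|^2\big\rangle_R\leq\iint d\mu\,d\mu'\,\big|\big\langle e^{ir_f(\psi_f-\psi'_f)}\big\rangle_R\big| .
\]
The integrand is at most $\min\{1,C/(Ry)\}$. Here $y=|\psi_f-\psi'_f|$ for a spacelike triangle, while for a timelike one $y$ is the distance of $\psi_f-\psi_f'$ from $\{0,\pm\pi\}$. Splitting the integral at $y=R^{-1/2}$ and using (\ref{holder}), we obtain
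\[
\big\langle|\Phi_v|^2\big\rangle_R\leq CR^{-\beta/2},
\]
uniformly in the other labels.

Finally, divide the labels into boxes $2^{l_f}\leq1+r_f<2^{l_f+1}$ with integers $l_f\geq0$. A box contributes at most a constant times the average of $\prod_v|\Phi_v|$ over it. Choose a face with the largest $l_f$ and one vertex containing it, and bound the other vertices by a constant. By the Cauchy-Schwarz inequality the box contributes at most $C\,2^{-\beta\max_fl_f/4}$. The number of boxes with a given maximum grows polynomially, so the sum converges. There are finitely many light-cone structures, and Result 5 follows.

\section{Conclusions}
The paper establishes the following: 1) one proper time kernel generates the Barrett-Crane kernels for spacelike and timelike tetrahedra and triangles, and its restriction to positive proper times gives the complex Regge weight; 2) all the resulting vertices converge absolutely, including the Perez-Rovelli vertex and the mixed vertices with non-null normals, and the causal vertex is finite in every dimension $n\geq4$; 3) the Riemannian causal vertex is an exact sum of Lorentzian ones over causal types; 4) for boundary data localised near a simplex at which the areas determine the lengths locally, the causal vertex gives a single Regge exponential; 5) with bounded edge amplitudes and an area gap, the state sum over regular or suppressed light-cone structures converges on every simplicial triangulation.

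Several problems remain: 1) including lightlike tetrahedra as a separate sector; 2) treating the edge amplitude of \cite{PR}, whose four kernels share their light-cone singularity and which our estimates do not cover; 3) finding a principle that fixes the sign $\kappa$; 4) determining which causal types receive large degenerate contributions; 5) extending (\ref{master}) and (\ref{wick}) to the representations with finite Immirzi parameter, where they would add timelike tetrahedra to the causal vertex of \cite{BCG}.

\end{document}
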